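# Quartics with a bitangent: a short proof of Tommasi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tommasi's computation of the rational cohomology, with its Hodge structure, of the moduli space of smooth plane quartics with an odd theta characteristic. We let the quartic acquire singularities only away from the corresponding bitangent. It then has at most four singular points, no three collinear, and the theorem follows by inclusion–exclusion from four small computations.

## 1. Introduction

We work over $\mathbb C$, and all cohomology has rational coefficients. Let $\mathcal Q^-$ be the moduli space of smooth plane quartics with an odd theta characteristic. Equivalently, it is the six-dimensional moduli space of pairs $(C,\ell)$, where $C$ is a smooth quartic and $\ell$ is a bitangent: $C\cdot\ell=2P+2P'$, with $P=P'$ allowed.

**Theorem** (Tommasi [T, Theorem 1.1]). *As mixed Hodge structures,*
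$$H^0(\mathcal Q^-)=\mathbb Q,\qquad H^5(\mathcal Q^-)=\mathbb Q(-5),\qquad H^6(\mathcal Q^-)=\mathbb Q(-6)^{\oplus2},$$
*and all other cohomology groups vanish.*

### Previous proofs

We know of two routes to this theorem.

Tommasi treats the cases $P\ne P'$ and $P=P'$ separately. In each case she resolves the discriminant in a linear space of quartics by the method of Vassiliev [V] and Gorinov. This involves more than forty types of singular configurations, some of them infinite. She then uses Leray spectral sequences and the Leray–Hirsch theorem of Peters and Steenbrink, and joins the two cases with a theorem of Harer.

The second route goes through del Pezzo surfaces. Looijenga [L] described the strata of the moduli space of pointed quartics by toric and hyperplane arrangements of types $E_6$ and $E_7$, and computed their cohomology from these root systems. Bergvall [B1] combined this description with computations of the Weyl group representations on the cohomology of the arrangement complements. He obtained the cohomology of the level-two covers as representations of $\mathrm{Sp}_6(\mathbb F_2)$, and recovered Tommasi's result from the resulting tables [B2, Theorem 3.1].

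### What is new

The theorem is Tommasi's; the contribution here is the proof. We replace the linear spaces of quartics by the single space of quartics that are bitangent to a fixed line **and smooth along it**. Such a quartic cannot contain a line. As a result, there is just one type of singular configuration for each number $k\le4$ of points.

- The contributions of $k=0$ and $k=1$ cancel, except for $H^0$.
- The contribution of $k=2$ vanishes, because swapping the two points is part of a $\mathbb C^*$-action.
- The case $k=3$ is a three-dimensional torus. It gives $H^5$ and one class in $H^6$.
- The case $k=4$ reduces to a two-dimensional torus. It gives the other class in $H^6$.

We use no del Pezzo surfaces or root systems, and no earlier computation of the cohomology of a moduli space or discriminant. The main tool is the alternating spectral sequence of a finite map, due to Goryunov and Mond [GM]. It is also the finite-fibre case of Vassiliev's resolution, and we derive it in §3.

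### Conventions

For a representation $V$ of the symmetric group $S_k$, write $V^{\rm sgn}$ for its sign-isotypic part. We use Gysin sequences, the projection formula, and the following standard properties of equivariant cohomology, for a linear algebraic group $G$ and a closed subgroup $K$.

- If $G$ acts properly on $Z$, then $H_G^*(Z)=H^*(Z/G)$.
- If $Z\to G/K$ is equivariant with fibre $F$, then $H^*_G(Z)=H^*_K(F)$.
- If $G/K$ is contractible, then $H_G^*(Z)=H_K^*(Z)$.

## 2. Quartics that are smooth along the bitangent

Let $\ell\subset\mathbb P^2$ be the line at infinity of $\mathbb A^2$. Its stabilizer in $\mathrm{PGL}_3$ is the affine group $G=\mathbb C^2\rtimes\mathrm{GL}_2$. Let $X$ be the space of plane quartics $C$, possibly singular, such that $C\cdot\ell=2P+2P'$ and $C$ is smooth at $P$ and $P'$.

Such a curve has an affine equation
$$f=q^2+g,\qquad g=g_3+g_2+g_1+g_0,$$
where $q\ne0$ is a quadratic form in $x,y$ and $g_i$ is a form of degree $i$. The pair $(q,g)$ is unique up to $(q,g)\sim(\lambda q,\lambda^2g)$. At a zero of $q$ on $\ell=\{z=0\}$, the homogeneous equation $q^2+zg_3+\cdots$ has differential $g_3\,dz$. So smoothness along $\ell$ means exactly that
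$$q\text{ and }g_3\text{ are coprime.}\tag{1}$$
Thus $X$ is open in a vector bundle of rank $10$ over the projective plane of forms $[q]$.

Let $U\subset X$ be the open set of smooth quartics. Isomorphisms between smooth quartics are projective, and $\mathrm{PGL}_3$ acts properly on the space of smooth quartics. Hence $\mathcal Q^-=U/G$, and
$$H^*(\mathcal Q^-)=H^*_G(U)\tag{2}$$
as mixed Hodge structures.

**Lemma 1.** *A curve $C\in X$ has at most four singular points, and no three of them are collinear. If it has four, it is the union of two distinct smooth conics through them.*

*Proof.* Suppose that $C$ contains a line $L$. Then $L\neq\ell$. Since $C$ is smooth at $L\cap\ell$, it coincides with $L$ near that point and meets $\ell$ there with multiplicity one. This contradicts $C\cdot\ell=2P+2P'$. So $C$ contains no line, and by Bézout's theorem no three singular points are collinear.

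Suppose that $p_1,\dots,p_4$ are distinct singular points. Choose a conic $K$ through them and through a fifth point of $C$. Since $4\cdot2+1>8$, the curves $K$ and $C$ share a component. As $C$ contains no line, $C=K+K'$ with both conics smooth. They are distinct because $C$ is smooth along $\ell$. The singular set is therefore $K\cap K'=\{p_1,\dots,p_4\}$. ∎

Define
$$X_k=\{(C,p_1,\dots,p_k): C\in X,\ \text{the }p_i\text{ are distinct singular points of }C\}.$$
The group $G\times S_k$ acts on $X_k$. We have $X_0=X$, and $X_k=\emptyset$ for $k\ge5$. The projection $\nu:X_1\to X$ has finite fibres, and it is proper because $X_1$ is closed in $X\times\mathbb P^2$. So $\nu$ is finite, with image $X\setminus U$.

For $k\le4$, **the variety $X_k$ is smooth of dimension $12-k$.** For $k=4$ we will see this explicitly in §4.4. For $k\le3$, note that the value and first derivatives of a cubic can be prescribed arbitrarily at three non-collinear points. Indeed, at the three coordinate points these data are the coefficients of nine different monomials. Hence $X_k$ is open in an affine-space bundle of rank $10-3k$ over the smooth $(2+2k)$-dimensional space of tuples $([q],p_1,\dots,p_k)$ with the $p_i\in\mathbb A^2$ affinely independent.

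## 3. Inclusion–exclusion

Put $A_k^j=H^j_G(X_k)^{\rm sgn}$.

**Proposition 2.** *There is a spectral sequence of mixed Hodge structures*
$$E_1^{-k,\,j+2k}=A^j_k(-k)\ \Longrightarrow\ H^{j+k}(\mathcal Q^-).$$
*The differential $d_r$ lowers $k$ by $r$ and raises the total degree $j+k$ by one. The differential $d_1$ from $k=1$ to $k=0$ is the Gysin map $\nu_*$.*

We construct it in any prescribed finite range of degrees. Total degrees at most $15$ will suffice.

*Proof.* We use the usual algebraic approximation of the Borel construction [EG]. Let $P_N$ be the space of $N$-tuples of points of $\mathbb A^2$ that do not all lie on a line. The group $G$ acts freely on $P_N$, with Zariski locally trivial quotient map, and the complement of $P_N$ in $\mathbb A^{2N}$ has codimension $N-2$. For large $N$, the smooth varieties
$$Z_k=(X_k\times P_N)/G,\qquad W=(U\times P_N)/G$$
therefore compute $H^*_G(X_k)$ and $H^*_G(U)$ in the prescribed range. Write $\nu:Z_1\to Z_0$ for the induced finite map, and $\iota:W\to Z_0$ for the inclusion of the complement of its image.

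Let $\pi_k:Z^{[k]}\to Z_0$ be the $k$-fold fibre product of $\nu$, with $Z^{[0]}=Z_0$. Then $Z_k\subset Z^{[k]}$ is the open set of tuples with distinct entries. The stalk of $\pi_{k*}\mathbb Q$ at $z$ is the space of functions on $\nu^{-1}(z)^k$. The formula
$$(\delta\varphi)(p_0,\dots,p_k)=\sum_i(-1)^i\varphi(p_0,\dots,\widehat{p_i},\dots,p_k)$$
makes $\pi_{\bullet*}\mathbb Q$ a complex. Antisymmetrization commutes with $\delta$, so $(\pi_{\bullet*}\mathbb Q)^{\rm sgn}$ is a direct summand.

Both complexes resolve $\iota_!\mathbb Q$. Indeed, if $\nu^{-1}(z)$ is empty, their stalk at $z$ is $\mathbb Q$ in degree $0$. Otherwise, inserting a fixed point of $\nu^{-1}(z)$ as the first argument is a contracting homotopy.

An alternating function vanishes on tuples with a repeated entry, so $H^*_c(Z^{[k]})^{\rm sgn}=H^*_c(Z_k)^{\rm sgn}$. The alternating resolution thus gives a spectral sequence
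$$E_1^{k,i}=H^i_c(Z_k)^{\rm sgn}\ \Longrightarrow\ H_c^{k+i}(W).\tag{3}$$
It is a direct summand of the spectral sequence of the augmented simplicial variety $Z^{[\bullet]}$. By Deligne [D, §8.3], the spectral sequence of a simplicial variety is one of mixed Hodge structures; for compact supports, one compactifies $\nu$ and takes cohomology relative to the boundary. The antisymmetrizers are linear combinations of algebraic automorphisms, so (3) is also a spectral sequence of mixed Hodge structures.

Finally, let $d=\dim Z_0$, dualize (3), and twist by $\mathbb Q(-d)$. Poincaré duality respects mixed Hodge structures [F], and $Z_k$ is smooth of dimension $d-k$. So with $j=2d-2k-i$ we have
$$H^i_c(Z_k)^\vee(-d)=H^j(Z_k)(-k),\qquad H_c^{k+i}(W)^\vee(-d)=H^{j+k}(W).$$
The first differential $\nu^*$ dualizes to $\nu_*$. Now use (2). ∎

## 4. The four computations

### 4.1. Zero points and one point

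**Lemma 3.** *We have $H_G^*(X)=\mathbb Q[u]$ with $\deg u=2$, and $\nu^*:H^*_G(X)\to H^*_G(X_1)$ is an isomorphism.*

*Proof.* We may replace $G$ by $\mathrm{GL}_2$. Let $R\subset X$ consist of the curves $q^2+g_3=0$. They are singular at the origin, so $R$ also embeds in $X_1$.

Both $X$ and $X_1$ deformation retract equivariantly onto $R$. For $X$, scale $g_2+g_1+g_0$ to zero. For $X_1$, first translate the marked point to the origin and then scale $g_2$ to zero. These operations preserve (1). Thus $\nu^*$ is an isomorphism, and both rings equal $H^*_{\mathrm{GL}_2}(R)$.

Write $R=R'\sqcup R''$, where $R''$ is the smooth divisor on which $q$ is a square. The two pieces lie over the two $\mathrm{GL}_2$-orbits of $[q]$. Put $g_3=ax^3+bx^2y+cxy^2+dy^3$.

*On $R'$, take $q=xy$.* The stabilizer of $[q]$ is the group of monomial matrices, and (1) says $ad\ne0$. Scaling $b$ and $c$ to zero retracts the fibre equivariantly onto the curves $x^2y^2+ax^3+dy^3=0$. The substitution $(x,y)\mapsto(sx,ty)$ multiplies $(a,d)$ by $(s/t^2,\,t/s^2)$. So these curves form one orbit with finite stabilizer, and $H^*_{\mathrm{GL}_2}(R')=\mathbb Q$.

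*On $R''$, take $q=x^2$.* The stabilizer of $[q]$ is a Borel subgroup, which we may replace by the diagonal torus, and (1) says $d\ne0$. Scaling $a,b,c$ to zero retracts the fibre equivariantly onto the torus orbit of the curve $x^4+y^3=0$. Its stabilizer is $\{\mathrm{diag}(\lambda^3,\lambda^4)\}\cong\mathbb C^*$. So $H^*_{\mathrm{GL}_2}(R'')=H^*(B\mathbb C^*)=\mathbb Q[u]$.

By the Gysin sequence, $H^j_{\mathrm{GL}_2}(R)$ has dimension $1$ for even $j\geq0$ and vanishes for odd $j$. The restriction map $H^*_{\mathrm{GL}_2}(R)\to H^*_{\mathrm{GL}_2}(R'')=\mathbb Q[u]$ is a ring homomorphism sending the first Chern class of the determinant character to $\pm7u$. It is therefore surjective, and hence an isomorphism. ∎

### 4.2. Two points

**Lemma 4.** $A_2^*=0$.

*Proof.* Given $(C,p_1,p_2)\in X_2$, put the origin at the midpoint of $p_1$ and $p_2$, so that $p_1=v$ and $p_2=-v$. Split $f$ into its even and odd parts,
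$$f^+=q^2+g_2+g_0,\qquad f^-=g_3+g_1.$$
Then $f$ vanishes to order at least two at $v$ and at $-v$ if and only if both $f^+$ and $f^-$ do so at $v$. For $\lambda\in\mathbb C^*$ and $w=(x,y)$, set
$$f_\lambda(w)=\lambda^4f^+(w/\lambda)+\lambda^3f^-(w/\lambda)=q^2+g_3+\lambda^2(g_2+g_1)+\lambda^4g_0.$$
The curve $f_\lambda=0$ is singular at $\pm\lambda v$. It lies in $X$, since $q$ and $g_3$ are unchanged. So
$$\lambda\cdot(f,v,-v)=(f_\lambda,\lambda v,-\lambda v)$$
is an action of $\mathbb C^*$ on $X_2$. It commutes with $G$, because affine maps preserve midpoints and linear maps preserve degrees.

Since $f_{-1}=f$, the element $-1$ acts by exchanging $p_1$ and $p_2$. As $\mathbb C^*$ is connected, this exchange acts trivially on $H^*_G(X_2)$. ∎

### 4.3. Three points

Write $\mathrm{std}$ for the two-dimensional irreducible representation of $S_3$, so that $\bigwedge^2\mathrm{std}=\mathrm{sgn}$.

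**Lemma 5.** *We have $A_3^2=\mathbb Q(-2)$ and $A_3^3=\mathbb Q(-3)$. All other $A_3^j$ vanish.*

*Proof.* The group $G$ acts simply transitively on non-collinear triples in $\mathbb A^2$. So $X_3\cong G\times Y_3$, where $Y_3=X_3/G$, and $H_G^*(X_3)=H^*(Y_3)$.

Choose homogeneous coordinates in which $p_1,p_2,p_3$ are the coordinate points and $\ell=\{x+y+z=0\}$. A quadratic form vanishing at the $p_i$ has the shape
$$\tilde q=a\,yz+b\,zx+c\,xy.$$
It takes the values $-a,-b,-c$ at the points $(0,1,-1)$, $(-1,0,1)$, $(1,-1,0)$, which are the points of $\ell$ where $xyz=0$. Hence there is a unique $\tilde q$ restricting to $q$ on $\ell$.

Let $F$ be the homogeneous equation of $C$. Then $F-\tilde q^{\,2}$ is $x+y+z$ times a cubic that is singular at the three coordinate points. Such a cubic is a multiple of $xyz$, so
$$F=(a\,yz+b\,zx+c\,xy)^2+e\,xyz\,(x+y+z).$$
Conversely, every such $F$ is singular at the $p_i$. At a zero of $\tilde q$ on $\ell$ we have $dF=e\,xyz\,d(x+y+z)$. So the curve belongs to $X$ exactly when $abce\ne0$. Normalizing $e=1$ determines $(a,b,c)$ up to a common sign. Thus
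$$Y_3\cong(\mathbb C^*)^3/\{\pm1\},$$
with $S_3$ permuting $a,b,c$.

Multiplication by $-1$ acts trivially on the cohomology of a torus. So $H^j(Y_3)=\bigwedge^j(\mathbb Q\oplus\mathrm{std})(-j)$. This contains the sign representation once for $j=2$, once for $j=3$, and not otherwise. ∎

### 4.4. Four points

Here we use the pencil of conics through the four points, as in [T, §6]. Put
$$D(r,s,t)=r^2+s^2+t^2-2rs-2st-2tr.$$
Let $T=\{rst\ne0\}\subset\mathbb P^2$ be the two-dimensional torus, and let $\Gamma=T\cap\{D=0\}$. The smooth conic $D=0$ is tangent to the three coordinate lines. So $\Gamma$ is $\mathbb P^1$ minus three points, which $S_3$ permutes in the natural way. Thus $H^0(\Gamma)=\mathbb Q$ and $H^1(\Gamma)=\mathrm{std}(-1)$, and in particular
$$H^*(\Gamma)^{\rm sgn}=0.\tag{4}$$

**Lemma 6.** *The variety $X_4$ is smooth of dimension $8$. We have $A_4^2=\mathbb Q(-2)$, and all other $A_4^j$ vanish.*

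*Proof.* As before, $X_4\cong G\times Y_4$, where $Y_4=X_4/G$ classifies the data $(C,\ell,p_1,\dots,p_4)$ up to projective equivalence. We may therefore fix the four points to be $[\pm1:\pm1:1]$ and let the line $\ell=\{ax+by+cz=0\}$ vary. By Lemma 1, a point of $Y_4$ is a line $\ell$ missing the $p_i$, together with an unordered pair of distinct smooth conics through the $p_i$, both tangent to $\ell$.

The conics through the $p_i$ are
$$\alpha x^2+\beta y^2+\gamma z^2=0,\qquad\alpha+\beta+\gamma=0.$$
Such a conic is smooth when $\alpha\beta\gamma\neq0$. It is then tangent to $\ell$ exactly when
$$a^2\beta\gamma+b^2\gamma\alpha+c^2\alpha\beta=0.\tag{5}$$
This is a quadratic equation on the line $\alpha+\beta+\gamma=0$. It has a root with $\alpha\beta\gamma=0$ exactly when $abc=0$. Its discriminant is
$$D(a^2,b^2,c^2)=\prod_{\pm,\pm}(a\pm b\pm c),$$
which is nonzero exactly when $\ell$ misses the $p_i$. Therefore
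$$Y_4\cong\{[a:b:c]\in\mathbb P^2:\ abc\,D(a^2,b^2,c^2)\ne0\}.$$
(The inverse map is algebraic: substituting $(\alpha,\beta,\gamma)=(y^2-z^2,\,z^2-x^2,\,x^2-y^2)$ in (5) gives the equation of $C$.) This proves the first assertion.

The group $S_4$ acts by signed permutations of $a,b,c$. The sign changes form the Klein four-group, which consists of even permutations of the $p_i$. The quotient of $Y_4$ by this subgroup is $T\setminus\Gamma$, with coordinates $[a^2:b^2:c^2]$ permuted by the quotient group $S_3$. The Gysin sequence and (4) now give
$$A_4^*=H^*(T\setminus\Gamma)^{\rm sgn}=H^*(T)^{\rm sgn}.$$
Finally, $H^j(T)=(\bigwedge^j\mathrm{std})(-j)$ contains the sign representation only for $j=2$, and then once. ∎

## 5. Proof of the theorem

By Lemmas 3–6, the first page of the spectral sequence of Proposition 2 is as follows.

| column $k$ | nonzero terms | total degrees |
|---|---|---|
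| $0$ | $\mathbb Q[u]$ | $0,2,4,\dots$ |
| $1$ | $\mathbb Q[u]\otimes\mathbb Q(-1)$ | $1,3,5,\dots$ |
| $2$ | none | |
| $3$ | $\mathbb Q(-5)$ and $\mathbb Q(-6)$ | $5$ and $6$ |
| $4$ | $\mathbb Q(-6)$ | $6$ |

By Lemma 3 and the projection formula, the differential from column $1$ to column $0$ is multiplication by $\nu_*(1)=mu$ for some $m\in\mathbb Q$. If $m=0$, the class $u^7$ in column $0$ survives, since the only term of total degree $13$ lies in column $1$. This is impossible, because $\dim\mathcal Q^-=6$ forces $H^{14}(\mathcal Q^-)=0$.

So $m\ne0$, and columns $0$ and $1$ cancel except for $\mathbb Q$ in degree $0$. Every differential lowers $k$ and raises the total degree by one, so no differential connects two of the remaining terms.

Hence $H^0=\mathbb Q$, $H^5=\mathbb Q(-5)$, the group $H^6$ is an extension of $\mathbb Q(-6)$ by $\mathbb Q(-6)$, and all other groups vanish. Such an extension is pure of type $(6,6)$, so it is $\mathbb Q(-6)^{\oplus2}$. ∎

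## 6. The two strata

The same argument recovers Tommasi's results on the two strata [T, Theorems 3.1 and 10.1]. Let $\mathcal Q^-_\delta\subset\mathcal Q^-$ be the divisor where $P=P'$, and let $\mathcal Q^-_0$ be its complement.

**Corollary.** *The space $\mathcal Q_\delta^-$ has the rational cohomology of a point. Moreover, $H^1(\mathcal Q_0^-)=\mathbb Q(-1)$, and $H^j(\mathcal Q_0^-)=H^j(\mathcal Q^-)$ for $j\ne1$.*

*Proof.* Repeat the argument over the locus where $q$ is a square. For $k\le3$ the corresponding part of $X_k$ is smooth of dimension $11-k$, as in §2. Columns $0$ and $1$ are given by $H^*_{\mathrm{GL}_2}(R'')=\mathbb Q[u]$. Column $2$ vanishes, since the action in Lemma 4 fixes $q$.

In Lemma 5, the discriminant of $\tilde q|_\ell$ is $D(a,b,c)$. So $Y_3$ is replaced by an $S_3$-equivariant principal $\mathbb C^*$-bundle over $\Gamma$, and column $3$ vanishes by (4). Column $4$ is empty, because two conics touching $\ell$ at the same point would make $C$ singular there.

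Columns $0$ and $1$ cancel as in §5, which proves the first assertion. The rest follows from the Gysin sequence and $H^2(\mathcal Q^-)=0$. ∎
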